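\documentclass[reqno,12pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conditionA}{A\kern-1mm}
\newtheorem{conditionB}{B\kern-1mm}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\FF{\mathscr{F}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[A short proof of strong averaging for locally monotone SPDEs]
{A short proof of the strong averaging principle for slow-fast stochastic partial differential equations with locally monotone coefficients}
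\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the strong averaging principle of Liu, R\"ockner, Sun and Xie for slow-fast stochastic partial differential equations (SPDEs) with locally monotone coefficients, under the original assumptions and for all moments. The proof works at one time $t$. It compares the fast component with a frozen process started in equilibrium just before $t$, which makes the oscillating term exactly centred given the past. No partition of the time interval, correlation estimate or Poisson equation is needed.
\end{abstract}

\subjclass[2020]{60H15; 70K65; 70K70}
\keywords{Averaging principle; Local monotonicity; Slow-fast SPDEs; Strong convergence; Coupling}
\maketitle

\section{Introduction}

We work with two Gelfand triples
$$
V_i\subseteq H_i\equiv H_i^*\subseteq V_i^*,\qquad i=1,2,
$$
in which the reflexive Banach space $V_i$ is continuously and densely embedded in the separable Hilbert space $H_i$. The norms of $V_i$, $H_i$ and $V_i^*$ are written $\|\cdot\|$, $|\cdot|$ and $\|\cdot\|_*$. The bracket $\la\cdot,\cdot\ra$ stands for the inner product of $H_i$ and for the duality that extends it. Let $W^1,W^2$ be independent cylindrical Wiener processes in separable Hilbert spaces $U_1,U_2$, defined on $(\Omega,\FF,(\FF_t)_{t\geq0},\PP)$. The Hilbert-Schmidt norm on $L_2(U_i,H_i)$ is also written $|\cdot|$.

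For $\e\in(0,1)$, the system under study is
\begin{equation}\label{system}
\left\{\begin{aligned}
&dX^\e_t=\big[A(X^\e_t)+F(X^\e_t,Y^\e_t)\big]dt+G_1(X^\e_t)\,dW^1_t,\\
&dY^\e_t=\frac1\e B(X^\e_t,Y^\e_t)\,dt+\frac1{\sqrt\e}G_2(X^\e_t,Y^\e_t)\,dW^2_t,\\
&X^\e_0=x\in H_1,\quad Y^\e_0=y\in H_2,
\end{aligned}\right.
\end{equation}
with measurable coefficients
\begin{gather*}
A:V_1\to V_1^*,\qquad F:H_1\times H_2\to H_1,\qquad G_1:V_1\to L_2(U_1,H_1),\\
B:H_1\times V_2\to V_2^*,\qquad G_2:H_1\times V_2\to L_2(U_2,H_2).
\end{gather*}

An averaging principle says that, as $\e\to0$, the slow component $X^\e$ approaches the solution of an equation in which $F$ has been averaged over the equilibrium of the fast motion. Such results go back to Bogoliubov and Mitropolsky \cite{BM} for ordinary differential equations and to Khasminskii \cite{K} for It\^o equations. Stochastic reaction-diffusion systems were treated by Cerrai and Freidlin \cite{CF}, Cerrai \cite{C}, and Wang and Roberts \cite{WR}. Liu, R\"ockner, Sun and Xie \cite{LRSX} proved strong convergence for \eqref{system} when the slow equation is locally monotone and the fast one is strongly monotone. Later, Hong, Li and Liu \cite{HLL} obtained a rate for globally monotone McKean-Vlasov equations, Cheng, Sun and Xie \cite{CSX} allowed nonautonomous and fully local monotone coefficients, and Qiao \cite{Q} studied Burgers equations with reflection.

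The proofs known to us in this generality follow Khasminskii. One cuts $[0,T]$ into short intervals, estimates the time increments of the slow component in $H_1$, freezes it on each interval, and bounds the resulting time integrals through the decay of correlations. The other standard method uses a Poisson equation, see \cite{Br,GSX,KM}. It gives sharp rates, but it needs regularity that is not assumed in \cite{LRSX}.

The purpose of this paper is to prove the main theorem of \cite{LRSX} without either method. In the energy identity for $X^\e-\bar X$, where $\bar X$ is the averaged motion, the only term not controlled by monotonicity is
$$
\la F(X^\e_t,Y^\e_t)-\bar F(\bar X_t),\,X^\e_t-\bar X_t\ra .
$$
We estimate a weighted expectation of this term at a \emph{fixed} time $t$. At time $s=t-\sqrt\e$ we start a frozen fast process from a \emph{fresh sample of its invariant measure}. By time $t$, strong monotonicity has brought $Y^\e$ close to this process, up to an error that Gronwall's lemma absorbs. By invariance, the fluctuation of $F$ along the new process has conditional mean exactly zero given $\FF_s$, and its law does not depend on $\e$. Because the law is fixed, it suffices that the slow motions move little on $[s,t]$ in the norm of $V_1^*$, and this can be read off from the equations.

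This removes the following parts of the proof in \cite{LRSX}: the $H_1$-increment estimates (Lemma 3.2 and the second half of Lemma 3.5 there), the partition, the correlation estimate and its summation (Steps 2 and 3 of Proposition 3.6), the splitting at the stopping time $\tau_R$, and every use of the Burkholder-Davis-Gundy inequality. From the theory of SPDEs we quote only It\^o's formula and the textbook results needed to define $\bar F$ and $\bar X$.

Several ingredients are borrowed. Comparing the fast motion with a frozen one driven by the same noise is Khasminskii's idea, and it is used in \cite[Lemma 3.3]{LRSX}. Conditioning an oscillating term on the past is the basis of Kushner's direct averaging \cite{Ku}; Wang and Shao \cite{WS} combine it with couplings on a partition. Stationary frozen solutions appear, for instance, in \cite{WR}. The exponential weight comes from the uniqueness proof for locally monotone equations \cite[Section 5.1]{LR}, the maximal inequality is a case of Lenglart's \cite{L}, and composite Lyapunov functions are usual in singular perturbation theory \cite{KKO}. What we have not found in the literature is the fixed-time argument of Proposition \ref{key}.

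Section \ref{S2} states the assumptions and the theorem, and Section \ref{S3} contains the proof. Section \ref{S4} discusses examples. The Appendix states the three textbook results that we quote.

Constants $C$ and $C_p$ may vary from line to line. They may depend on the coefficients and on $x,y,T$, and $C_p$ also on $p$, but on nothing else.

\section{Main result}\label{S2}

The assumptions are those of \cite{LRSX}. For the slow equation there are $\alpha>1$, $\beta\geq0$ and $\theta,C>0$ with the following properties, where $v,v',z\in V_1$ are arbitrary.

\begin{conditionA}[Hemicontinuity]
The function $\lambda\mapsto\la A(v+\lambda v'),z\ra$ is continuous on $\RR$.
\end{conditionA}

\begin{conditionA}[Local monotonicity]
The map $F:H_1\times H_2\to H_1$ is Lipschitz, and
$$
2\la A(v)-A(v'),v-v'\ra+|G_1(v)-G_1(v')|^2\leq\rho(v')|v-v'|^2,
$$
where $\rho:V_1\to[0,\infty)$ is measurable and hemicontinuous, with $\rho(v)\leq C(1+\|v\|^\alpha)(1+|v|^\beta)$.
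\end{conditionA}

\begin{conditionA}[Coercivity]
$\la A(v),v\ra\leq C|v|^2-\theta\|v\|^\alpha+C$.
\end{conditionA}

\begin{conditionA}[Growth]
$\|A(v)\|_*^{\frac{\alpha}{\alpha-1}}\leq C(1+\|v\|^\alpha)(1+|v|^\beta)$ and $|G_1(v)|\leq C(1+|v|)$.
\end{conditionA}

For the fast equation there are $\kappa>1$, $\zeta\in(0,1)$ and $\gamma,\eta,C>0$ with the following properties, where $u,u'\in H_1$ and $v,v',z\in V_2$ are arbitrary.

\begin{conditionB}[Hemicontinuity]
The function $\lambda\mapsto\la B(u,v+\lambda v'),z\ra$ is continuous on $\RR$.
\end{conditionB}

\begin{conditionB}[Strong monotonicity]
\begin{gather}
2\la B(u,v)-B(u,v'),v-v'\ra+|G_2(u,v)-G_2(u,v')|^2\leq-\gamma|v-v'|^2,\label{mon}\\
\la B(u,v)-B(u',v),z\ra\leq C|u-u'|\,|z|,\label{lipB}\\
|G_2(u,v)-G_2(u',v')|\leq C\big(|u-u'|+|v-v'|\big).\nonumber
\end{gather}
\end{conditionB}

\begin{conditionB}[Coercivity]
$\la B(u,v),v\ra\leq C|v|^2-\eta\|v\|^\kappa+C(1+|u|^2)$.
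\end{conditionB}

\begin{conditionB}[Growth]
$$
\|B(u,v)\|_*\leq C\big(1+\|v\|^{\kappa-1}+|u|^{\frac{2(\kappa-1)}{\kappa}}\big),\qquad |G_2(u,v)|\leq C\big(1+|u|+|v|^\zeta\big).
$$
\end{conditionB}

\begin{definition}\label{def}
A solution of \eqref{system} on $[0,T]$ is a continuous $(\FF_t)$-adapted process $(X^\e,Y^\e)$ in $H_1\times H_2$ which belongs to $L^2([0,T]\times\Omega;H_1\times H_2)$, has
$$
X^\e\in L^\alpha([0,T]\times\Omega;V_1),\qquad Y^\e\in L^\kappa([0,T]\times\Omega;V_2),
$$
and satisfies the integral form of \eqref{system} in $V_1^*\times V_2^*$ almost surely.
\end{definition}

Solutions of the other equations below are defined in the same way. Under integrals we use progressively measurable $V_i$-valued versions without changing notation. The unique solvability of \eqref{system} is a separate result, \cite[Theorem 2.3]{LRSX}. We do not reprove it, and our argument applies to any process that satisfies Definition \ref{def}.

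For $u\in H_1$, let $\mu^u$ be the invariant probability measure of the frozen equation
\begin{equation}\label{frozen}
dY_t=B(u,Y_t)\,dt+G_2(u,Y_t)\,dW^2_t,
\end{equation}
see (F2) in the Appendix. The averaged equation is
\begin{equation}\label{averaged}
d\bar X_t=\big[A(\bar X_t)+\bar F(\bar X_t)\big]dt+G_1(\bar X_t)\,dW^1_t,\qquad\bar X_0=x,
\end{equation}
where $\bar F(u):=\int_{H_2}F(u,v)\,\mu^u(dv)$. It has a unique solution by Lemma \ref{avg} below. The following statement is \cite[Theorem 2.4]{LRSX}.

\begin{theorem}\label{main}
Suppose that \textbf{A1}--\textbf{A4} and \textbf{B1}--\textbf{B4} hold. Let $(x,y)\in H_1\times H_2$, $T>0$ and $p\geq1$. Then the solutions of \eqref{system} and \eqref{averaged} satisfy
$$
\lim_{\e\to0}\EE\Big(\sup_{t\in[0,T]}|X^\e_t-\bar X_t|^{2p}\Big)=0 .
$$
\end{theorem}

\begin{remark}
The proof does not use the independence of $W^1$ and $W^2$, any compactness of the embeddings, or any continuity of $G_1$ in the norm of $H_1$. It is qualitative. The theorem asserts no rate, and we do not recover the intermediate bound \cite[Proposition 3.6]{LRSX}, which gives a rate up to a stopping time.
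\end{remark}

\section{Proof of the main result}\label{S3}

Subsection \ref{s31} proves moment bounds. Subsection \ref{s32} introduces the stationary frozen processes and solves the averaged equation. The averaging takes place in Subsection \ref{s33}, and Subsection \ref{s34} concludes. We fix $x,y,T$ and write $X,Y$ for $X^\e,Y^\e$. It\^o's formula for squared norms is (F1) in the Appendix.

\subsection{Some a priori estimates}\label{s31}

For a real process $Q$, we write $dQ\preceq g\,dr$ if $dQ=g'dr+dM$ with $g'\leq g$ and $M$ a continuous local martingale.

\begin{lemma}\label{basic}
Let $Q\geq0$ satisfy $dQ\preceq(g-\lambda Q)\,dr$ on $[s,t]$, where $\lambda\geq0$ is a constant and $\EE Q_s+\EE\int_s^t|g_r|\,dr<\infty$. Then
\begin{equation}\label{mean}
\EE Q_t\leq e^{-\lambda(t-s)}\EE Q_s+\int_s^te^{-\lambda(t-r)}\,\EE g_r\,dr .
\end{equation}
If $\lambda=0$, then for every $L>0$ we also have
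\begin{equation}\label{max}
L\,\PP\Big(\sup_{r\in[s,t]}Q_r\geq L\Big)\leq\EE Q_s+\EE\int_s^t|g_r|\,dr .
\end{equation}
\end{lemma}

\begin{proof}
We have $d(e^{\lambda r}Q)\preceq e^{\lambda r}g\,dr$. For a stopping time $\tau$ with values in $[s,t]$, localization, Fatou's lemma and dominated convergence give
$\EE[e^{\lambda\tau}Q_\tau]\leq e^{\lambda s}\EE Q_s+\EE\int_s^\tau e^{\lambda r}g_r\,dr$.
Take $\tau=t$ for \eqref{mean}, and $\tau=t\wedge\inf\{r\geq s:Q_r\geq L\}$ for \eqref{max}.
\end{proof}

The fast coefficients enter the estimates through two standard inequalities; for the second, compare \cite[Lemma 4.3.8]{LR}.

\begin{lemma}
For $u,u'\in H_1$, $v,v'\in V_2$ and $p\geq1$,
\begin{gather}
2\la B(u,v)-B(u',v'),v-v'\ra+|G_2(u,v)-G_2(u',v')|^2\leq-\tfrac\gamma2|v-v'|^2+C|u-u'|^2,\label{contract}\\
2\la B(u,v),v\ra+(2p-1)|G_2(u,v)|^2\leq-\tfrac\gamma2|v|^2+C_p(1+|u|^2).\label{confine}
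\end{gather}
\end{lemma}

\begin{proof}
Insert $B(u,v')$ and $G_2(u,v')$ on the left of \eqref{contract}. By \textbf{B2} that side is at most $-\gamma|v-v'|^2+C|u-u'||v-v'|+C|u-u'|^2$, and Young's inequality gives \eqref{contract}.

By \eqref{mon} and \textbf{B3}, the quantity $2\la B(0,v),v\ra$ is bounded above by each of
$$
-\gamma|v|^2+2\|B(0,0)\|_*\|v\|\qquad\text{and}\qquad C|v|^2-2\eta\|v\|^\kappa+C .
$$
Take a convex combination with a small positive weight on the second bound. Since $\kappa>1$, we get $2\la B(0,v),v\ra\leq-\frac{3\gamma}4|v|^2+C$. By \eqref{lipB} and \textbf{B4}, the left side of \eqref{confine} exceeds $2\la B(0,v),v\ra$ by at most $C|u||v|+C_p(1+|u|^2+|v|^{2\zeta})$. Since $\zeta<1$, Young's inequality gives \eqref{confine}.
\end{proof}

\begin{lemma}\label{moments}
For every $p\geq1$ and $\e\in(0,1)$,
$$
\EE\sup_{t\leq T}|X_t|^{2p}\leq C_p,\qquad \EE\int_0^T\|A(X_t)\|_*^{\frac\alpha{\alpha-1}}dt\leq C,\qquad\sup_{t\leq T}\EE|Y_t|^2\leq C .
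$$
\end{lemma}

\begin{proof}
Put $a=1+|X|^2$ and $b=1+|Y|^2$. It\^o's formula, \textbf{A2}--\textbf{A4}, \eqref{confine} and Young's inequality give
\begin{align}
d(a^p)&\preceq pa^{p-1}\big[2\la A(X)+F(X,Y),X\ra+(2p-1)|G_1(X)|^2\big]dt\nonumber\\
&\leq\big[C_pa^p+b^p-\theta a^{p-1}\|X\|^\alpha\big]dt,\nonumber\\
\e\,d(b^p)&\preceq pb^{p-1}\big[2\la B(X,Y),Y\ra+(2p-1)|G_2(X,Y)|^2\big]dt\nonumber\\
&\leq\big[C_pa^p-\tfrac\gamma4b^p\big]dt.\label{bp}
\end{align}
The terms in $b^p$ cancel in the bound for the drift of $a^p+4\e b^p/\gamma$. So there is a constant $K$, depending on $p$ but not on $\e$, such that
$$
Q_t:=e^{-Kt}\Big(a_t^p+\frac{4\e}\gamma b_t^p\Big)+\theta\int_0^te^{-Kr}a_r^{p-1}\|X_r\|^\alpha dr
$$
satisfies $dQ\preceq0$. As $Q_0\leq C_p$, Lemma \ref{basic} yields
$$
\PP\Big(\sup_{t\leq T}a_t\geq L\Big)\leq C_pL^{-p}\quad(L>0),\qquad\EE\int_0^Ta_t^{p-1}\|X_t\|^\alpha dt\leq C_p .
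$$
These bounds hold for every $p\geq1$. Hence all moments of $\sup_ta_t$ are bounded, which is the first claim, and the second claim follows from \textbf{A4}. Finally, \eqref{bp} with $p=1$ and \eqref{mean} with $\lambda=\gamma/(4\e)$ give $\EE b_t\leq b_0+C\sup_{r\leq T}\EE a_r\leq C$.
\end{proof}

\subsection{The frozen equation and the averaged equation}\label{s32}

Passing to a product space, take a uniform random variable $\vartheta$ on $(0,1)$ that is independent of $\FF$. For each $u\in H_1$ choose a Borel function $\vartheta^u$ of $\vartheta$ with law $\mu^u$. From now on stochastic calculus refers to the usual augmentation of $(\FF_t\vee\sigma(\vartheta))_{t\geq0}$, for which $W^1,W^2$ are still Wiener processes. The symbol $\FF_t$ keeps its original meaning.

For $s\geq0$ let $(Y^{u,s}_r)_{r\geq s}$ be the solution of
\begin{equation}\label{stat}
dY^{u,s}_r=\frac1\e B(u,Y^{u,s}_r)\,dr+\frac1{\sqrt\e}G_2(u,Y^{u,s}_r)\,dW^2_r,\qquad Y^{u,s}_s=\vartheta^u .
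\end{equation}
By Brownian scaling this is \eqref{frozen}, run at speed $1/\e$ and started from its invariant law. The solution depends only on $\vartheta$ and on the increments of $W^2$ after time $s$. Thus, by (F2),
\begin{equation}\label{fresh}
\text{for every $t\geq s$, the variable $Y^{u,s}_t$ has law $\mu^u$ and is independent of $\FF_s$.}
\end{equation}

\begin{lemma}\label{avg}
The map $\bar F$ is Lipschitz. Equation \eqref{averaged} has a unique solution $\bar X$, and $\bar X$ satisfies the first two bounds of Lemma \ref{moments}.
\end{lemma}

\begin{proof}
Take $\e=1$ and $s=0$ in \eqref{stat}. By \eqref{fresh}, for all $t\geq0$,
$$
|\bar F(u)-\bar F(u')|=\big|\EE\big[F(u,Y^{u,0}_t)-F(u',Y^{u',0}_t)\big]\big|\leq C|u-u'|+C\,\EE|Y^{u,0}_t-Y^{u',0}_t| .
$$
It\^o's formula, \eqref{contract} and \eqref{mean} give
$$
\EE|Y^{u,0}_t-Y^{u',0}_t|^2\leq e^{-\gamma t/2}\,\EE|\vartheta^u-\vartheta^{u'}|^2+C|u-u'|^2 .
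$$
Letting $t\to\infty$ shows that $\bar F$ is Lipschitz. So \eqref{averaged} has a unique solution by (F3). The proof of Lemma \ref{moments} applies to $\bar X$ with all terms in $b$ deleted.
\end{proof}

In particular, by dominated convergence, $t\mapsto\bar X_t$ is continuous in $L^2(\Omega;H_1)$.

\subsection{The auxiliary process and the estimate at a fixed time}\label{s33}

Put
$$
Z_t:=X_t-\bar X_t,\qquad R_t:=F(X_t,Y_t)-\bar F(\bar X_t),\qquad w_t:=\exp\Big(-\int_0^t\rho(\bar X_r)\,dr\Big).
$$
The integral is almost surely finite, because the paths of $\bar X$ lie in $L^\alpha(0,T;V_1)\cap C([0,T];H_1)$. So $w$ is a continuous, nonincreasing, $(\FF_t)$-adapted process with values in $(0,1]$. Unlike $Z$ and $R$, it does not depend on $\e$. By Lemmas \ref{moments} and \ref{avg},
\begin{equation}\label{bounded}
\sup_{t\leq T}\EE\big(|Z_t|^2+|R_t|^2\big)\leq C .
\end{equation}
We measure the error by the bounded nondecreasing function
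$$
m(t):=\limsup_{\e\to0}\ \sup_{r\leq t}\EE\big[w_r|Z_r|^2\big].
$$

\begin{proposition}\label{key}
For every $t\in(0,T]$,
$$
\limsup_{\e\to0}\EE\big[w_t\la R_t,Z_t\ra\big]\leq C\,m(t).
$$
\end{proposition}

\begin{proof}
Fix $t_0\in(0,t)$ and an $\FF_{t_0}$-measurable random variable $\xi$ with finitely many values in $H_1$. Let $\e$ be so small that $s:=t-\sqrt\e\geq t_0$, and define
$$
\hat Y_r:=\sum_u1_{\{\xi=u\}}Y^{u,s}_r\quad(s\leq r\leq t),\qquad f:=F(\xi,\hat Y_t)-\bar F(\xi).
$$
Then $\hat Y$ solves \eqref{stat} with $\xi$ in place of $u$. By \eqref{fresh}, the conditional law of $\hat Y_r$ given $\FF_s$ is $\mu^\xi$ for each $r\in[s,t]$. Hence $\EE[f\,|\,\FF_s]=0$. Moreover, the law $\nu$ of $f$ does not depend on $\e$ and has a finite second moment. We treat $f$ and $R_t-f$ separately.

\medskip
\textbf{Step 1: the centred term.} Let $D:=w_tZ_t-w_sZ_s$. Since $w_sZ_s$ is $\FF_s$-measurable,
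$$
\EE\big[w_t\la f,Z_t\ra\big]=\EE\la f,D\ra .
$$
Integrate the equations for $X$ and $\bar X$ over $[s,t]$. H\"older's inequality, It\^o's isometry and Lemmas \ref{moments} and \ref{avg} give $\EE\|Z_t-Z_s\|_*\leq C(t-s)^{1/\alpha}+C(t-s)^{1/2}$. With \eqref{bounded}, this shows that $\EE|D|^2\leq C$ and
$$
\EE\|D\|_*\leq\EE\|Z_t-Z_s\|_*+C\big(\EE|w_t-w_s|^2\big)^{1/2}\longrightarrow0\qquad(\e\to0).
$$
Let $\delta>0$. Since $V_1$ is dense in $H_1$, there is a Borel map $\pi:H_1\to V_1$ with finitely many values such that $\int|z-\pi(z)|^2\nu(dz)\leq\delta^2$. This map does not depend on $\e$. Writing $f=(f-\pi(f))+\pi(f)$, we find
$$
|\EE\la f,D\ra|\leq\delta\big(\EE|D|^2\big)^{1/2}+\max_z\|\pi(z)\|\;\EE\|D\|_* .
$$
Let $\e\to0$ and then $\delta\to0$ to obtain
\begin{equation}\label{step1}
\lim_{\e\to0}\EE\big[w_t\la f,Z_t\ra\big]=0 .
\end{equation}

\medskip
\textbf{Step 2: the remainder.} Since $w$ is nonincreasing, It\^o's formula and \eqref{contract} give
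$$
d\big(w|Y-\hat Y|^2\big)\preceq\frac w\e\Big(C|X-\xi|^2-\frac\gamma2|Y-\hat Y|^2\Big)dr\qquad\text{on }[s,t].
$$
Use $X-\xi=Z+(\bar X-\xi)$ and apply \eqref{mean} with $\lambda=\gamma/(2\e)$:
$$
\EE\big[w_t|Y_t-\hat Y_t|^2\big]\leq e^{-\gamma/(2\sqrt\e)}\,\EE|Y_s-\hat Y_s|^2+C\sup_{r\in[s,t]}\Big(\EE\big[w_r|Z_r|^2\big]+\EE|\bar X_r-\xi|^2\Big).
$$
The first term on the right tends to zero, because $\EE|Y_s|^2\leq C$ and $\EE|\hat Y_s|^2$ is finite and independent of $\e$. The upper limit of the second is at most $Cm(t)+C\,\EE|\bar X_t-\xi|^2$. Since $F$ and $\bar F$ are Lipschitz,
$$
\la R_t-f,Z_t\ra\leq C\big(|Z_t|^2+|Y_t-\hat Y_t|^2+|\bar X_t-\xi|^2\big).
$$
Multiply by $w_t$, take expectations and add \eqref{step1}. The result is
$$
\limsup_{\e\to0}\EE\big[w_t\la R_t,Z_t\ra\big]\leq C\,m(t)+C\,\EE|\bar X_t-\xi|^2 ,
$$
where $C$ does not depend on $t$, $t_0$ or $\xi$. The last term can be made arbitrarily small: choose $t_0$ close to $t$, and then $\xi$ close to $\bar X_{t_0}$ in $L^2(\Omega;H_1)$.
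\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s34}

By It\^o's formula and \textbf{A2},
\begin{equation}\label{energy}
d\big(w|Z|^2\big)\preceq2w\la R,Z\ra\,dt,\qquad Z_0=0 .
\end{equation}
Hence \eqref{mean} gives
$$
\sup_{r\leq t}\EE\big[w_r|Z_r|^2\big]\leq2\int_0^t\Big(\EE\big[w_r\la R_r,Z_r\ra\big]\Big)^+dr .
$$
The integrand is bounded uniformly in $\e$ by \eqref{bounded}. Apply the reverse Fatou lemma along a sequence $\e\to0$ that realizes $m(t)$. Proposition \ref{key} then gives $m(t)\leq C\int_0^tm(r)\,dr$ for all $t\leq T$, and $m(T)=0$ by Gronwall's lemma.

Next apply \eqref{max} to \eqref{energy}. For every $L>0$, the Cauchy-Schwarz inequality and \eqref{bounded} give
$$
L\,\PP\Big(\sup_{t\leq T}w_t|Z_t|^2\geq L\Big)\leq2\,\EE\int_0^Tw_t|R_t||Z_t|\,dt\leq C\Big(\sup_{t\leq T}\EE\big[w_t|Z_t|^2\big]\Big)^{1/2}\longrightarrow0 .
$$
Since $w_t\geq w_T>0$ and $w_T$ does not depend on $\e$, it follows that $\sup_{t\leq T}|Z_t|^{2p}\to0$ in probability. By Lemmas \ref{moments} and \ref{avg} these variables are bounded in $L^2(\Omega)$, hence uniformly integrable. So their expectations tend to zero.\qed

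\section{Application to examples}\label{S4}

\subsection{The standard examples}
The assumptions are unchanged, so Theorem \ref{main} covers the systems of \cite[Section 4]{LRSX}. There the slow equation is a stochastic porous medium, $p$-Laplace, Burgers or 2D Navier-Stokes equation, and the fast one is a stochastic heat equation with Lipschitz drift.

\subsection{Noise depending on the gradient}
Conditions \textbf{A1}--\textbf{A4} do not force $G_1$ to be continuous in the norm of $H_1$. Let $\Lambda\subset\RR^d$ be a bounded domain, $H_1=L^2(\Lambda)$, $V_1=H^{1,2}_0(\Lambda)$ with $\|v\|=|\nabla v|$, and $U_1=\RR$. Fix a unit vector $h\in H_1$ and put
$$
A(v)=\Delta v,\qquad G_1(v)=\sin(\|v\|)\,h .
$$
Then
$$
2\la A(v)-A(v'),v-v'\ra+|G_1(v)-G_1(v')|^2\leq-\|v-v'\|^2 ,
$$
and for any Lipschitz $F$ the conditions hold with $\alpha=2$, $\beta=0$ and $\rho=0$. There are $v_n$ with $|v_n|\to0$ and $\|v_n\|=\pi/2$, and for these $|G_1(v_n)-G_1(0)|=1$.

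The Burkholder-Davis-Gundy step in the proof of \cite[Proposition 3.6]{LRSX}, as written in the arXiv version, appears to use the bound $|G_1(v)-G_1(v')|\leq C|v-v'|$. The proof above never estimates the martingale part of \eqref{energy}, so it covers this example with any fast equation satisfying \textbf{B1}--\textbf{B4}.

\section{Appendix}

These are the three standard results quoted above. Each concerns a single equation with no small parameter.

\medskip\noindent
\textbf{(F1) It\^o's formula} (\cite{KR,GK}; see also \cite[Theorem 4.2.5]{LR}). Let $V\subseteq H\subseteq V^*$ be a Gelfand triple, $q\in(1,\infty)$, and $W$ a cylindrical Wiener process in $U$. Let $v$ be a continuous adapted process in $H$ with $dv=\phi\,dt+\sigma\,dW$ in $V^*$, where $\phi$ and $\sigma$ are progressively measurable. Suppose that almost surely $v\in L^q(0,T;V)$, $\phi\in L^{q/(q-1)}(0,T;V^*)$ and $\sigma\in L^2(0,T;L_2(U,H))$. Then
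$$
d|v|^2=\big(2\la\phi,v\ra+|\sigma|^2\big)dt+2\la v,\sigma\,dW\ra .
$$
We use this with $q=\alpha$ and $q=\kappa$. The pathwise integrability follows from the definition of a solution, the linear growth of $F$ and $\bar F$, \textbf{A4} and \textbf{B4}.

\medskip\noindent
\textbf{(F2) The frozen equation} (\cite[Theorem 4.2.4 and Section 4.3, in particular Theorem 4.3.9]{LR}). Assume \textbf{B1}--\textbf{B4} and fix $u\in H_1$. For each square integrable initial value independent of the noise, \eqref{frozen} has a unique solution, adapted to the filtration generated by the initial value and the noise. The solutions form a time-homogeneous Markov process. It has a unique invariant probability measure $\mu^u$, and $\int_{H_2}|v|^2\mu^u(dv)<\infty$.

\medskip\noindent
\textbf{(F3) Locally monotone equations} (\cite[Theorem 5.1.3]{LR}). If $A$ and $G_1$ satisfy \textbf{A1}--\textbf{A4}, then $dv=A(v)\,dt+G_1(v)\,dW^1$ has a unique solution for each initial value in $H_1$. We apply this to $A+\bar F$. Since $\bar F$ is Lipschitz, this operator satisfies the same conditions with $\rho+C$ in place of $\rho$ and $\max\{\beta,\frac{\alpha}{\alpha-1}\}$ in place of $\beta$.

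\end{document}
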